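# Survival and unwinding of the four-leaf polarization pattern in tilted polariton rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when energy relaxation in a tilted polariton ring with TE–TM splitting ends in a four-leaf pattern of linear polarization. The question has so far been studied only through numerical examples. We prove that the relaxed state is unique at every tilt, and give an explicit condition under which it is locked to the ring tangent in an arbitrary static potential. For strong tilt we obtain the full phase diagram of the Stokes winding number. If the polarization splitting is momentum independent, the pattern survives precisely when the splitting exceeds $\sqrt3$ times the pendulum quantum of the trap. The momentum-dependent part of the splitting restores the pattern at larger tilt, and sufficiently narrow rings never unwind. The phase diagram is also derived from the two-dimensional Hamiltonian, without assuming a single radial mode.

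## I. Introduction

Exciton-polariton condensates in long-lifetime microcavities can travel across a trap and relax in energy before they decay. Their pseudospin is read out from the polarization of the emitted light. In a ring, the TE–TM splitting and the radial confinement separate the tangential and radial polarizations in energy. A condensate that follows the tangent has a Stokes vector that winds twice, which gives a four-leaf pattern in $S_1$ and $S_2$.

Mukherjee *et al.* [1] observed such a pattern in a ring tilted by a cavity gradient, and reproduced it qualitatively in two simulations of a dissipative one-dimensional model. Later measurements showed spin precession of ballistic polaritons in rings [2]. The flat ring is well understood theoretically [3,4]. In particular, Rubo [5] found the level crossing at which its ground state becomes an azimuthal polarization vortex. Curved waveguides [6], rings with a localized barrier [7] and mode selection by energy relaxation [8] have also been studied. Related effects are the vortex–onion transition of magnetic rings [9] and the rotation of a spin under a tunnel barrier [10]. To our knowledge, none of these works gives a criterion for the pattern in a tilted ring.

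In this paper we derive that criterion. The tilt confines the relaxed condensate to the bottom of the ring, so the winding is decided in the evanescent tail. There the polarization lags behind the tangent, and the pattern is lost when the lag at the top exceeds $90^\circ$. The threshold grows as the square root of the tilt and can far exceed the flat-ring threshold of Ref. [5].

## II. Experimental background

The rings of Ref. [1] have radius $R=50\ \mu$m and width $a=15\ \mu$m. The gradient is 7–9 meV/mm and the polariton mass is $m=6.14\times10^{-5}m_0$. A pulse creates polaritons at the top of the ring, and they relax toward the bottom. We measure energy in units of $\hbar^2/2mR^2\approx0.25\ \mu$eV.

Three dimensionless parameters describe a ring: the tilt $V_0$, the relative TE–TM splitting $B$, and the confinement energy $\Delta=(\pi R/a)^2$. The sample has $V_0\approx1400$–$1800$, $B\approx0.052$ and $\Delta\approx110$. The simulations of Ref. [1] used $B=0.05$, $\Delta=250$, and $V_0=16$ or $335$.

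## III. Theoretical model

In the circular basis, the Hamiltonian simulated in Ref. [1] is

$$H_{11}=H_{22}=\hat k^2+V_0\sin\varphi,\qquad H_{12}=H_{21}^\dagger=Be^{-2i\varphi}(-\hat k^2+2\hat k+\Delta),$$

with $\hat k=-i\partial_\varphi$. We measure the angle $s=\varphi-3\pi/2$ from the bottom. As in Ref. [5], we use tangential and radial components $y=(u,v)^T$, defined by $\Psi_\pm=e^{\mp i\varphi}(v\mp iu)/\sqrt2$. Up to a constant,

$$H=-(1+B\sigma_z)\partial_s^2+2J\partial_s+1-\Omega\sigma_z+V(s),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\tag{1}$$

where $V=V_0(1-\cos s)$ and $\Omega=B(\Delta+1)$. We take $0\le B<1$ and $\Omega>0$ as independent parameters. The case $B=0$ is then the thin-ring model with a momentum-independent splitting $2\Omega$ [3].

The quench of Ref. [1] starts from a horizontally polarized spot of width $d$ at the top:

$$i\partial_ty=(1-i\Lambda)Hy-\frac{i}{2\tau}y,\qquad y(s,0)=e^{-(s-\pi)^2/2d^2}\binom{\cos s}{\sin s},\tag{2}$$

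for $0\le s\le2\pi$. Here $\Lambda>0$ describes relaxation and $\tau$ is the lifetime. The initial state is even under the mirror symmetry $y(s)\to\sigma_zy(-s)$ of $H$.

A real state $y=\rho(\cos\chi,\sin\chi)^T$ has $S_3=0$ and $S_1+iS_2=\rho^2e^{2i(s-\chi)}$. Thus $\chi$ is the lag of the polarization behind the tangent. For an even state without zeros and with $\chi(0)=0$, we define the Stokes winding number and the twist at the bottom by

$$\mathcal W=2-\frac{2\chi(\pi)}{\pi},\qquad\mathcal T=1-\chi'(0).$$

The ideal four-leaf pattern has $\mathcal W=2$ and $\mathcal T=1$. For uniform polarization both vanish.

The first result identifies the outcome of the quench (Appendix A).

**Result 1.** *For every $V_0>0$, the lowest even eigenstate $y_0=(u_0,v_0)^T$ is unique. It can be chosen real, with $u_0(0)>0$. For all $d$ outside a discrete set, the normalized solution of Eq. (2) converges to $y_0$, up to a phase, exponentially in time and uniformly in $s$.*

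The second is a sufficient condition for the pattern. It allows any static potential, including disorder or a frozen reservoir (Appendix B).

**Result 2.** *Let $V$ be any continuously differentiable periodic potential, $E$ the ground energy of Eq. (1), and $U=V+1-E$. Suppose that at every point*

$$\Omega+BU>0,\qquad(\Omega+BU)^2>4(U+B\Omega)+2B|V'|.\tag{3}$$

*Then the ground state is nondegenerate and satisfies $\sqrt{1-B}\,|v|<\sqrt{1+B}\,u$ everywhere. Its Stokes vector therefore winds twice.*

The polarization thus stays within about $45^\circ$ of the tangent. Condition (3) holds for the $V_0=16$ simulation of Ref. [1]. With

$$\Gamma=B\Omega\simeq(\pi BR/a)^2,$$

it also holds for every tilt $V_0<2[(1-B^2)\Gamma-1]/B^3$.

A sharp criterion is available at strong tilt. Let $\omega=\sqrt{2V_0}$ be the quantum of pendulum oscillations about the bottom, and set

$$\mu=\Omega/\omega,\qquad\nu=B\omega,$$

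so that $\mu\nu=\Gamma$. Let $\chi_0$ be the regular solution of

$$\frac{d\chi_0}{ds}=1-\frac g2\sin2\chi_0,\qquad g=\frac{\mu}{\sin(s/2)}+\nu\sin\frac s2,\qquad\chi_0(0)=0,\tag{4}$$

and put $\chi_*=\chi_0(\pi)$. This has the form of Adler's locking equation [11]. The first term is the rotation of the tangent, and the second pulls the polarization toward it.

**Result 3.** *Fix $\mu>0$ and $\nu\ge0$ with $\chi_*\ne\pi/2$, and let $\omega\to\infty$. For large $\omega$, the state $y_0$ is the nondegenerate ground state and has no zeros. Its lag converges to $\chi_0$ uniformly on $[0,\pi-\omega^{-1/2}]$, and*

$$\mathcal W=\begin{cases}2,&\chi_*<\pi/2,\\0,&\chi_*>\pi/2,\end{cases}\qquad\mathcal T\to\frac{2\mu}{1+2\mu}=\frac{2\Omega}{\omega+2\Omega}.\tag{5}$$

*For $\nu>0$ the same holds for the lowest radial harmonic of the ground state of the two-dimensional hard-wall ring. The radially integrated Stokes vector of that state has the same winding number.*

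The proofs are in Appendices C and D. The two-dimensional statement is needed because $V_0$ is comparable to the radial subband spacing in this limit, so a single-mode description cannot be assumed.

For $\nu=0$, Eq. (4) has an elementary solution. With $\vartheta=s/2$,

$$\tan\chi_0=\frac{(6\cos\vartheta+4\mu)\sin\vartheta}{6\cos^2\vartheta+8\mu\cos\vartheta+4\mu^2-3}.\tag{6}$$

The pattern survives for $\mu>\sqrt3/2$ and is lost for $\mu<\sqrt3/2$. The threshold is therefore

$$2\Omega=\sqrt3\,\omega,\qquad\text{or}\qquad V_0=\tfrac23\Omega^2.\tag{7}$$

For comparison, the flat-ring threshold is $\Omega=3/2$ [5].

For $\nu>0$ the phase diagram is as follows (Appendix E).

**Result 4.** *The boundary $\chi_*=\pi/2$ is a strictly decreasing curve in the $(\mu,\nu)$ plane. It joins $(0,\nu_0)$ to $(\sqrt3/2,0)$, where $2<\nu_0<5/2$, and the four-leaf phase lies above it. The maximum $\Gamma_*$ of $\mu\nu$ on this curve satisfies $1/3<\Gamma_*<1/2$.*

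Tilting a given ring moves it along the hyperbola $\mu\nu=\Gamma$. In the limit of Result 3 there are therefore two kinds of rings.

- If $\Gamma>\Gamma_*$, the pattern survives at every tilt.
- If $0<\Gamma<\Gamma_*$, the pattern is lost and then recovered as the tilt grows. As $\Gamma\to0$, the unwound window approaches $2\Omega^2/3<V_0<\nu_0^2/2B^2$.

The recovery comes from the mass anisotropy. An evanescent wave with decay rate $\kappa$ feels the splitting $2(\Omega+B\kappa^2)$, which grows with the tilt.

Although the winding is decided in the tail, it affects the bright emission, because the pump sits in that tail. For a narrow spot, the overlap of the initial state with $y_0$ is approximately $-\sqrt{2\pi}\,d\,u_0(\pi)$. Since $u_0(\pi)$ is positive for $\mathcal W=2$ and negative for $\mathcal W=0$, the overlap vanishes somewhere on any path between the two phases. There the quench ends in an excited state. Across the transition, the late-time field at the bottom gains a phase $\pi$ relative to a coherent seed, in addition to its dynamical phase.

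We now insert the parameters of Sec. II. These are leading-order estimates, since the sample is not very thin.

| Parameters | $\Gamma$ | $\mu$ | $\nu$ | $\mathcal T$ |
|---|---|---|---|---|
| Simulation, $V_0=335$ | 0.63 | 0.48 | 1.3 | 0.49 |
| Sample | 0.30 | 0.10–0.11 | 2.8–3.1 | 0.16–0.18 |

The simulated ring and the sample lie on opposite sides of $\Gamma_*$. The simulated ring never unwinds, whereas the sample should do so at intermediate gradients. At its actual gradient the sample lies in the recovered phase, but at the density maximum its relaxed polarization turns at only about one sixth of the four-leaf rate. This supports the remark in Ref. [1] that the observed late-time polarization is not that of an eigenstate.

## IV. Conclusion

We have replaced the qualitative account of the four-leaf pattern in a tilted ring by explicit criteria. Results 1 and 2 hold at finite parameters. Results 3 and 4 are exact in the strong-tilt limit and apply to the two-dimensional ring as well. They predict an unwinding transition, a recovery at larger tilt, a critical aspect ratio, and a measurable twist $2\Omega/(\omega+2\Omega)$.

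As in the simulations of Ref. [1], interactions and reservoir dynamics are omitted. We do not explain the pre-thermal state reported there. Measuring the twist in rings of several widths and gradients would test whether a condensate has reached the relaxed state.

## Appendix A: Derivation of the relaxed state

Even states have the form $u=\sum_{k\ge0}u_k\cos ks$, $v=\sum_{k\ge1}v_k\sin ks$. In this basis, $H$ couples $u_k$ to $v_k$ by $-2k$, and couples neighboring harmonics by negative multiples of $V_0$. All nonzero off-diagonal elements are negative, and they connect all basis states.

Replacing the coefficients by their moduli therefore cannot raise the energy. The eigenvalue equation and connectivity then force all coefficients of a minimizer to be nonzero, with a common phase. Two such vectors cannot be orthogonal. Hence $y_0$ is unique, depends continuously on the parameters, and can be chosen with $u_0(0)=\sum u_k>0$.

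The solution of Eq. (2) is $e^{-t/2\tau}\sum_jc_je^{-(\Lambda+i)E_jt}y_j$, summed over even eigenstates. For $t>0$ the series converges uniformly, and its lowest term dominates at late times if $c_0\neq0$. The coefficient

$$c_0=\int_0^{2\pi}e^{-(s-\pi)^2/2d^2}(u_0\cos s+v_0\sin s)\,ds$$

is an entire function of $d^{-2}$. The expression in parentheses is even about $\pi$. If $c_0$ vanished identically, all its moments would vanish, contradicting $u_0(0)>0$. So $c_0$ has only isolated zeros, which proves Result 1.

## Appendix B: Derivation of the locking condition

Put $\gamma=(1-B^2)^{-1/2}$, $P=\gamma^2(U+B\Omega)$ and $Q=\gamma^2(\Omega+BU)$. Then

$$(1+B\sigma_z)^{-1/2}(H-E)(1+B\sigma_z)^{-1/2}=h-T,\qquad h=-\partial_s^2+P,\quad T=Q\sigma_z-2\gamma J\partial_s.\tag{B1}$$

This operator acts on $Y=(1+B\sigma_z)^{1/2}y=(\alpha,\beta)^T$ and is nonnegative. Testing it on $(\alpha,0)^T$ gives $h\ge Q>0$. Hence $h$ has a strictly positive Green function $G(s,s')$.

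Let $\lambda=Q/2\gamma$. Condition (3) gives $\lambda^2-P>|\lambda'|$. Fix $s$ and consider $\eta(s')=\partial_{s'}\ln G(s,s')$ on $[s,s+2\pi]$. It obeys $\eta'=P-\eta^2$, and it is larger at the right end than at the left end.

The maximum of $\eta-\lambda$ is therefore attained at a point where the left derivative is nonnegative. But $\eta\ge\lambda$ would give $(\eta-\lambda)'\le P-\lambda^2+|\lambda'|<0$. Thus $\eta<\lambda$. The reflected argument gives $\eta>-\lambda$.

For $f_\pm=\alpha\pm\beta$, the equation $Y=h^{-1}TY$ reads $f_\pm=h^{-1}(Q\mp2\gamma\partial_s)f_\mp$. After an integration by parts,

$$f_\pm=K_\pm f_\mp,\qquad K_\pm(s,s')=2\gamma G(s,s')\,[\lambda(s')\pm\eta(s')]>0.$$

Jentzsch's theorem [12] states that an integral operator with a continuous, strictly positive kernel on a compact set has a simple leading eigenvalue, with a positive eigenfunction. Let $r$ be this eigenvalue for $K_+K_-$. Then $\sqrt r$ is an eigenvalue of $h^{-1}T$, so $r\le1$ because $T\le h$. Any ground state supplies the eigenvalue 1, so $r=1$. Hence the ground state is unique and $f_\pm>0$. This proves Result 2. For a symmetric potential this state is even, and so equals $y_0$.

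For the tilt potential, a tangential trial state and $V\le V_0s^2/2$ give $E\le1-\Omega+\sqrt{(1+B)V_0/2}$. The first inequality in (3) therefore holds for $V_0<2(1+B)\Gamma^2/B^4$. The second follows from $|V'|\le V_0$ and

$$(\Omega+BU)^2-4(U+B\Omega)=\Big(\Omega+BU-\frac2B\Big)^2+\frac{4[(1-B^2)\Gamma-1]}{B^2}.\tag{B2}$$

Both thus hold for $V_0<2[(1-B^2)\Gamma-1]/B^3$.

Finally, take $B=0.05$, $\Omega=12.55$ and $V_0=16$. The flat-ring levels satisfy

$$k^2+1-\sqrt{4k^2+(\Omega-Bk^2)^2}\ge(|k|-1)^2-|\Omega-Bk^2|\ge-\Omega,$$

so $E\ge-\Omega$ and $0<U\le45.55$. On this range, expression (B2) decreases with $U$ and exceeds 35. Since $2BV_0=1.6$, condition (3) holds.

## Appendix C: Derivation of the lag equation

Here $\Omega=\mu\omega$, $B=\nu/\omega$ and $V=\kappa^2$, with $\kappa=\omega\sin(s/2)$ on $[0,2\pi]$. Constants $C$ do not depend on $\omega$ or on the parameter $L$ introduced below.

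**Spectrum.** The eigenvalues of the scalar operator $-\partial_s^2+V$ are $\omega(j+\frac12)+o(\omega)$, by the harmonic approximation [13]. The coupling in the quadratic form of $H$ satisfies $|4u'v|\le\omega^{-1/2}u'^2+4\omega^{1/2}v^2$. By the min–max principle, the levels of $H$ are $\omega(j+\frac12\mp\mu)+o(\omega)$.

The lowest level $E_0$ is therefore separated by a gap of order $\omega$. In the variable $X=\sqrt\omega\,s$, its eigenstate converges in $L^2$ to a multiple of $(e^{-X^2/4},0)^T$. It is thus even and equals $y_0$.

To cover the two-dimensional case at the same time, we consider any real, even, normalized $y$ such that $\|y-y_0\|\to0$ and

$$(H-E)y=f,\qquad E=E_0+O(1),\qquad|f|\le Cn_0,\qquad n_0=\big(|y|^2+|y'|^2/\omega^2\big)^{1/2}>0.\tag{C1}$$

For $y_0$ itself, $f=0$.

**Bottom of the ring.** In the variable $X$, the coefficients of Eq. (C1), divided by $\omega$, converge locally uniformly. The convergence to the Gaussian therefore holds locally in $C^1$. In particular, $\chi\to0$ on $[0,s_0]$, where $s_0=L/\sqrt\omega$ and $L$ is fixed.

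The radial component obeys

$$[-(1-B)\partial_s^2+V+1+\Omega-E]\,v=-2u'+f_v.$$

The operator on the left exceeds $[2\mu-o(1)]\omega$, and $\|u'\|=O(\sqrt\omega)$. Hence $\tilde v=\sqrt\omega\,v$ is bounded in $L^2$. With $u\to e^{-X^2/4}$, every limit of $\tilde v$ solves

$$\big(-\partial_X^2+X^2/4+2\mu-\tfrac12\big)\tilde v=Xe^{-X^2/4}.$$

The unique $L^2$ solution is $Xe^{-X^2/4}/(1+2\mu)$, and the convergence is again locally $C^1$. Thus $\chi'(0)\to1/(1+2\mu)$, which gives the twist in Eq. (5).

**Decaying solutions.** Write $f=A_0y+A_1y'/\omega$, with $A_0=fy^T/n_0^2$ and $A_1=fy'^T/\omega n_0^2$. These matrices are bounded and respect the mirror symmetry. We may therefore treat Eq. (C1) as a homogeneous, mirror-symmetric linear equation.

By Eq. (B1), $Z=e^{-\gamma Js}Y$ satisfies

$$Z''=(P-\gamma^2-Q\Sigma)Z+O(1)Z+O(\omega^{-1})Z',\qquad\Sigma=e^{-\gamma Js}\sigma_ze^{\gamma Js}.$$

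On $I=[s_0,2\pi-s_0]$ we seek solutions with $Z'=(-\kappa+N)Z$. The matrix $N$ must obey

$$N'=2\kappa N-N^2+F+O(1+\|N\|/\omega),\qquad F=P-\gamma^2-\kappa^2+\kappa'-Q\Sigma.$$

Both $F$ and $F'$ are $O(\omega)$. Impose $N=0$ at the right end of $I$, and set $K=\kappa N$ and $\ell=\int_s^{2\pi-s_0}2\kappa\,ds'$. Then

$$\frac{dK}{d\ell}=-K-\frac F2+\frac{K^2-\kappa'K}{2\kappa^2}+O(1+\|N\|/\omega).$$

On $I$ we have $\kappa^2\ge L^2\omega/\pi^2$. Choose $C_1$ with $\|F\|\le C_1\omega$. As long as $\|K\|\le C_1\omega$, the last two terms are $O(\omega^2/\kappa^2)=O(\omega/L^2)$, which gives $\|K\|\le C_1\omega/2+O(\omega/L^2)$. For large $L$, the solution therefore exists on all of $I$, and $\|N\|\le\kappa/2$.

Since $dF/d\ell=O(\omega/\kappa)$, we also have

$$\frac{d}{d\ell}\Big(K+\frac F2\Big)=-\Big(K+\frac F2\Big)+O(\omega^2/\kappa^2).$$

For large $L$, $|d\ln\kappa^{-2}/d\ell|\le1/2$. Integration then gives $K+F/2=O(\omega^2/\kappa^2)+O(\omega e^{-\ell})$. Hence

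$$N=-\frac F{2\kappa}+O\Big(\frac1{\omega s^3}\Big)\qquad\text{on }[s_0,3\pi/2].\tag{C2}$$

**Matching.** These solutions form a two-dimensional space, and each satisfies $|Z|'\le-\kappa|Z|/2$. Their mirror images grow, so the two spaces together span all solutions. An even solution therefore has the form

$$Y(\pi-x)=Y_d(\pi-x)+\sigma_zY_d(\pi+x),\qquad q(x)\equiv\frac{|Y_d(\pi+x)|}{|Y_d(\pi-x)|}\le e^{-2\omega\sin(x/2)},\tag{C3}$$

where $Y_d$ is a decaying solution.

Let $\chi_d$ be the polar angle of $Y_d$. Equation (C3) and the analysis of the bottom give $\chi_d(s_0)=o(1)$. The scalar part of $F$ does not rotate $Y_d$, and $Q=\omega[\mu+\nu\sin^2(s/2)]+O(1)$. Equation (C2) therefore gives

$$\chi_d'=1-\frac g2\sin2\chi_d+O\Big(\frac1{\omega s^3}\Big).$$

The integral of the error term from $s_0$ is $O(L^{-2})$.

On $s\le\pi/8$ we have $0\le\chi_0\le s$, and the flow is contracting for $|\chi|<\pi/4$. On $[\pi/8,3\pi/2]$, $g$ is bounded and Gronwall's inequality applies. Thus $|\chi_d-\chi_0|\le CL^{-2}+o(1)$ throughout $[s_0,3\pi/2]$.

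For $x\ge\omega^{-1/2}$, the reflected term in Eq. (C3) is negligible. The angles of $Y$ and $y$ differ by $O(B)$. Letting $\omega\to\infty$ and then $L\to\infty$ proves the uniform convergence $\chi\to\chi_0$.

**Top of the ring.** For $0\le x\le\omega^{-1/2}$, Eq. (C3) gives

$$\frac{Y(\pi-x)}{|Y_d(\pi-x)|}=\binom{(1+q)\cos\chi_*}{(1-q)\sin\chi_*}+O(L^{-2})+o(1).$$

Appendix E shows that $0<\chi_*<3\pi/2$, so $\cos\chi_*\ne0$. The first component then keeps its sign, and the second vanishes at $x=0$ by symmetry. Hence $\chi(\pi)$ is the multiple of $\pi$ nearest to $\chi_*$, which proves Eq. (5). These estimates also show that $|y|\ge n_0/C$ everywhere.

## Appendix D: The two-dimensional ring

In units where $R=1$, the planar TE–TM Hamiltonian [1,5] with a uniform gradient is

$$H_{2D}=-\nabla^2-B(2\nabla\,\mathrm{div}-\nabla^2)+V_0(1-r\cos s).$$

It acts on the in-plane field, which vanishes at the walls. Write $r=1+\epsilon\xi$, with $|\xi|<1/2$ and $\epsilon=\pi/\sqrt\Delta$. Since $\Delta+1=\mu\omega^2/\nu$, $\epsilon$ is of order $1/\omega$.

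In tangential and radial components, $H_{2D}=\mathcal H_0+\mathcal H_1$, where $\mathcal H_0=-\partial_s^2-\epsilon^{-2}\partial_\xi^2+V$ and

$$\mathcal H_1=2J\partial_s+B\sigma_z(\epsilon^{-2}\partial_\xi^2-\partial_s^2)-\frac{2B}{\epsilon}\sigma_x\partial_\xi\partial_s-\frac{\partial_\xi}{\epsilon}+\epsilon\xi(2\partial_s^2-V_0\cos s)+\mathcal R.$$

Let $D=\omega^{-1}\partial_s$. Both $\mathcal H_1/\omega$ and $\mathcal R$ are second-order operators in $(D,\partial_\xi)$ with uniformly smooth, bounded coefficients.

Let $\Pi$ project onto $e(\xi)=\sqrt2\cos\pi\xi$. The displayed terms that are odd in $\xi$ drop out of $\Pi\mathcal H_1\Pi$. Hence $\Pi H_{2D}\Pi=\Delta+H$, up to a second-order operator in $D$ with bounded coefficients.

The trial state $ey_0$ bounds the ground energy from above by $\Delta+E_0+O(1)$. The inequality $H_{2D}\ge-(1-B)\nabla^2-V_0\epsilon/2$ bounds it from below by $\Delta-O(\omega)$. Take any real eigenfunction with energy $\Delta+E$ in this range, and write it as $ey+\zeta$ with $\Pi\zeta=0$. Then

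$$(\mathcal H_0-\Delta-E)\zeta=-(1-\Pi)\mathcal H_1(ey+\zeta).\tag{D1}$$

**Weighted estimates.** We use exponential weights in the manner of Agmon [14]. Let $\phi(s)$ be periodic and Lipschitz, with $|\phi'|\le\kappa+2c\omega$. Fix $c>0$ so small that $\phi'^2\le V+\Delta$. Denote by $\|\cdot\|_j$ the $L^2$ norm, with weight $e^\phi$, of all derivatives in $(D,\partial_\xi)$ up to order $j$.

Since $-\epsilon^{-2}\partial_\xi^2\ge4\Delta$ on $\zeta$, integration by parts gives

$$\langle e^{2\phi}\zeta,(\mathcal H_0-\Delta-E)\zeta\rangle\ge(2\Delta-|E|)\|\zeta\|_0^2.$$

Combining this with the standard elliptic estimate on windows of length $1/\omega$ yields

$$\|\zeta\|_2\le C\omega^{-2}\|(\mathcal H_0-\Delta-E)\zeta\|_0.$$

Apply this to Eq. (D1) and to its derivative $D$, and absorb the terms containing $\zeta$ on the left. The result is

$$\|\zeta\|_2+\|D\zeta\|_2\le C\omega^{-1}\|y\|_3.$$

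The projected equation then shows that $f=(H-E)y$ obeys $\|f\|_1\le C\|y\|_3$. Solving $(H-E)y=f$ for $D^2y$ gives $\|y\|_3\le C\|y\|_1+C\omega^{-2}\|f\|_1$. Therefore

$$\|f\|_1+\omega\|\zeta\|_1\le C\|n\|_0,\qquad n^2=|y|^2+\frac{|y'|^2}{(\kappa+c\omega/2)^2}.\tag{D2}$$

The function $n$ is comparable to $n_0$.

**Pointwise estimate.** Let $\delta_j(s,s')$ be the distance on the circle in the metric $(\kappa+jc\omega)\,ds$, and define the envelope

$$M(s)=\max_{s'}e^{-\delta_1(s,s')}n(s').$$

Take $\phi=-\delta_2(s,\cdot)$ in Eq. (D2). The Sobolev inequality on a window of length $1/\omega$ gives

$$|f(s)|+\omega\|\zeta(s,\cdot)\|_{L^2(d\xi)}\le CM(s).\tag{D3}$$

We claim that $M=n$. The equation for $y$ has the form $y''=Vy+O(\omega n)+O(|f|)$, so

$$|n'|\le(\kappa+c\omega/2+C)\,n+CM/\omega.$$

Suppose that the maximum defining $M(s)$ is attained at some $s'\ne s$. Then $M(s')=n(s')$, and along the shortest path from $s'$ to $s$ the envelope decays at exactly the rate $\kappa+c\omega$. For large $\omega$, the last inequality shows that $n$ initially decays more slowly. This contradicts $n\le M$. Hence $M=n>0$, and Eq. (D3) gives the bound on $f$ required in Eq. (C1).

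**Identification of the state.** Taking $\phi=0$ gives $\|(H-E)y\|\le C\|y\|$ and $\|\zeta\|\le C\|y\|/\omega$. Because $H$ has a gap of order $\omega$, it follows that $E=E_0+O(1)$ and that the normalized $y$ lies within $O(1/\omega)$ of $\pm y_0$. Two such eigenfunctions cannot be orthogonal. The ground state is thus nondegenerate and even, and Appendix C applies to $y$.

Finally, Eq. (D3) and $|y|\ge n_0/C$ show that the radially integrated Stokes vector differs from that of $y$ by a relative amount $O(1/\omega)$. Their winding numbers agree, which completes the proof of Result 3.

## Appendix E: Derivation of the phase boundary

Let $\vartheta=s/2$, and let $p(\vartheta)$ be the regular solution of

$$p''+2gp'+4p=0,\qquad p(0)=1,\quad p'(0)=0.\tag{E1}$$

It is a power series in $1-\cos\vartheta$ and depends continuously on $\mu,\nu\ge0$. Differentiation shows that $\chi_0=\arg(p-ip'/2)$ solves Eq. (4).

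The lag crosses multiples of $\pi/2$ only upward. Its slope in $s$ is less than 1 on $(0,\pi/2)$ and on $(\pi,3\pi/2)$, so crossing both intervals takes a length greater than $\pi$. Hence $0<\chi_*<3\pi/2$.

Moreover, $\chi_*<\pi/2$ exactly when $p$ has no zero on $[0,\pi/2]$. By Sturm's oscillation theorem, this is equivalent to $\lambda_1>4$, where

$$\lambda_1=\inf_{\psi(\pi/2)=0}\frac{\int_0^{\pi/2}\varrho\,\psi'^2\,d\vartheta}{\int_0^{\pi/2}\varrho\,\psi^2\,d\vartheta},\qquad\varrho=\tan^{2\mu}(\vartheta/2)\,e^{-2\nu\cos\vartheta}.\tag{E2}$$

While $0<\chi_0<\pi/2$, raising $\mu$ or $\nu$ strictly lowers the right side of Eq. (4), and hence lowers $\chi_0$. Together with continuity, this makes the boundary a strictly decreasing curve. It remains to locate its ends and to bound $\Gamma_*$. Below, $x=\cos\vartheta$.

**The end $\nu=0$.** Equation (E1) becomes $(1-x^2)p_{xx}-(x+2\mu)p_x+4p=0$. Its regular solution is

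$$p\propto6x^2+8\mu x+4\mu^2-3.$$

This gives Eq. (6). The polynomial has no zero on $[0,1]$ exactly when $4\mu^2>3$, which gives Eq. (7).

**The end $\mu=0$.** Here $\lambda_1$ is the ground energy of $-\partial_\vartheta^2+\nu^2\sin^2\vartheta+\nu\cos\vartheta$, with a Neumann condition at $0$ and a Dirichlet condition at $\pi/2$.

For $\nu=2$, the trial function $\cos\vartheta$ gives $\lambda_1\le2+16/(3\pi)<4$.

For $\nu=5/2$, apply the operator to the positive function $xe^{x^2/3}$ and divide by that function. The result is

$$\frac{21}4+\frac52x-\frac{145}{36}x^2+\frac49x^4.$$

This is concave on $[0,1]$, with minimum $25/6$. Barta's inequality states that the ground energy is at least the minimum of such a ratio, so $\lambda_1\ge25/6>4$. Thus $2<\nu_0<5/2$.

**Upper bound on $\Gamma_*$.** If $\mu\nu\ge1/2$, then $g\ge2\sqrt{\mu\nu}\ge\sqrt2$. To reach $\pi/2$, the lag needs an angular distance of at least

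$$\int_0^{\pi/2}\frac{d\chi}{1-2^{-1/2}\sin2\chi}=\frac{3\sqrt2\,\pi}{4}>\pi.$$

So $\chi_*<\pi/2$, and $\Gamma_*<1/2$.

**Lower bound on $\Gamma_*$.** At $(\mu,\nu)=(1/2,2/3)$, insert $\psi=x(1+x)e^{2x/3}$ in Eq. (E2):

$$\lambda_1\le\frac{\int_0^1(1-x)\big(1+\frac83x+\frac23x^2\big)^2dx}{\int_0^1x^2(1+x)\,dx}=\frac{617/270}{7/12}=\frac{1234}{315}<4.$$

This point is unwound and has $\mu\nu=1/3$. Therefore $\Gamma_*>1/3$, which completes the proof of Result 4.
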